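\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\LLL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A counting proof that nonstochastic objects are frequent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Vovk has shown that, for computably bounded $\beta$,
  the universal measure of the $(\alpha,\beta)$-nonstochastic objects
  is of the same order as the universal measure of the integers exceeding $\alpha$.
  This paper proves his theorem, at full strength, in about half a page.
  The proof draws a random integer at a randomly chosen scale.
  At every scale but one, a given finite set is either
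  too small to be likely to contain the integer
  or too large to be a good model for it,
  and a union bound over the simple sets does the rest.
  The same argument shows that the theorem survives
  when $\beta$ is allowed to be any computable function of the object itself.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1981 Kolmogorov proposed to call a finite object stochastic
if it is a typical element of a simple finite set,
and he asked how common such objects are \cite[note~5.12]{Semenov}.
His definition has two parameters:
$\alpha$ bounds the complexity of the set,
and $\beta$ bounds the randomness deficiency of the object in it.
The first answers, due to Shen \cite{Shen} and V'yugin \cite{Vyugin},
concern objects of a given size, such as binary strings of length $n$.
There nonstochastic objects exist but are rare,
the leading factor in the typical bounds being $2^{-\alpha}$;
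the survey \cite{VS} describes these results.

Vovk \cite[Theorem~1]{Vovk} discovered that the answer changes
when objects of all sizes are taken together.
The universal measure of the nonstochastic objects
is then of order $\tau(\alpha)$,
where $\tau$ is the tail of the universal measure,
a function that tends to 0 more slowly
than any decreasing computable function with limit 0.
The upper bound is easy, and the substance of the theorem is the lower bound.

We know of two earlier proofs of the lower bound, both Vovk's.
According to the revision history in \cite{Vovk},
the first bounds the complexity of the complexity of a stochastic object,
following G\'acs, Tromp, and Vit\'anyi \cite[Lemmas~III.8 and~III.10]{GTV},
and then shows that this quantity is often large.
The second, which has replaced it,
treats in the same way the difference between prefix and plain complexity.
It has four steps:
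\begin{itemize}
\item
  an inequality, quoted from the literature,
  between the plain and prefix randomness deficiencies;
\item
  a two-part code, which then gives
  $K(\omega)-C(\omega)\le\alpha+2\beta+O(1)$ for stochastic $\omega$
  \cite[proof of Theorem~10]{Vovk};
\item
  a lower bound on the universal measure of the objects with large $K-C$,
  obtained from Kraft's inequality
  and computable approximations to the divergent series $\sum_\omega2^{-C(\omega)}$
  \cite[Lemma~18]{Vovk};
\item
  the stability of $\tau$ under computable changes of its argument
  \cite[Lemma~3]{Vovk}.
\end{itemize}

The proof in this paper needs none of these steps and has no lemmas.
All it uses about complexity is that there are few short descriptions
and that an integer can be described by its binary digits.
The universality of the measure is applied once.

Section~\ref{sec:main} states the theorem and explains the idea.
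The complete proof is in Sect.~\ref{app:main},
which can be read immediately after the statement.
Section~\ref{sec:general} records some further results
that the same argument gives; they play no part in that proof.
The sources of the techniques are discussed at the start of Appendix~\ref{app:proofs}.

Our notation is that of \cite{Vovk}.
We write $\N:=\{1,2,\dots\}$, $\N_0:=\N\cup\{0\}$, and $[n]:=\{1,\dots,n\}$.
Logarithms are to base 2, and ``increasing'' means nondecreasing.
\emph{Objects} are elements of $\N$;
other spaces of finite objects reduce to $\N$ by a computable bijection.
The symbols $K$, $C$, and $\m$ denote prefix complexity, plain complexity,
and a universal semimeasure on $\N$ \cite{SUV}.
The \emph{universal measure} of $A\subseteq\N$ is $\m(A):=\sum_{\omega\in A}\m(\omega)$,
and its tail is $\tau(t):=\m(\{n\in\N\mid n>t\})$ for $t\in[0,\infty]$.

\section{The universal measure of nonstochastic objects}
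\label{sec:main}

Let $\alpha\in\N_0$ and $\beta\in[0,\infty]$.
A finite set $\Omega\subseteq\N$ \emph{fits} an object $\omega$
(with deficiency at most $\beta$) if
\[
  \omega\in\Omega
  \quad\text{and}\quad
  K(\omega\mid\Omega)\ge\log|\Omega|-\beta.
\]
The object is \emph{$(\alpha,\beta)$-stochastic}
if some $\Omega$ with $K(\Omega)\le\alpha$ fits it.
The remaining objects form the set $\NNN_{\alpha,\beta}$.
We state Vovk's theorem with an extra parameter $t$,
so that one statement covers its different forms.

\begin{theorem}[Vovk]\label{thm:main}
  Let $g:\N_0\to\N_0$ be computable and increasing.
  There is $c>1$ such that, for all $\alpha,t\in\N_0$ and $\beta\in[0,\infty]$,
  \begin{align}
    \m(\NNN_{\alpha,\beta})&\le c\tau(\alpha),
    \label{eq:upper}\\
    \m(\NNN_{\alpha,\beta})&\ge\tau(t)/c
    \qquad\text{if $\max(\alpha,\beta)\le g(t)$}.
    \label{eq:lower}
  \end{align}
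\end{theorem}

The choice $g(t):=2^{2^t}$ and $t:=\alpha$ gives Theorem~1 of \cite{Vovk}:
\[
  \tau(\alpha)/c\le\m(\NNN_{\alpha,\beta})\le c\tau(\alpha)
  \qquad\text{for $\beta\le2^{2^\alpha}$}.
\]
Any other computable bound on $\beta$ in terms of $\alpha$ is handled
by taking for $g$ an increasing computable function
that majorizes both that bound and the identity.
The choice $g(t):=t+1$ and $t:=\lfloor\max(\alpha,\beta)\rfloor$
gives the stronger form \cite[(2)]{Vovk},
\[
  \tau(\max(\alpha,\beta))/c\le\m(\NNN_{\alpha,\beta})\le c\tau(\alpha)
\]
(for $\beta=\infty$ the left-hand side is 0).
The proof also applies word for word
if $K$ is replaced by $C$ in either or both of its occurrences in the definition,
or if the condition $\Omega$ is dropped from $K(\omega\mid\Omega)$,
as in Kolmogorov's original version.

The idea behind \eqref{eq:lower} is as follows.
Take $M$ initial segments of $\N$ of very different lengths,
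pick one of them at random, and pick $\omega$ at random in it.
A set much smaller than the segment will probably miss $\omega$.
A set much larger than the segment cannot fit $\omega$,
since the binary digits of $\omega$ describe it too briefly.
A given set is comparable in size with at most one of the segments,
and so it fits $\omega$ with probability $O(1/M)$.
When $M$ is much larger than the number of simple sets,
$\omega$ is likely to be nonstochastic.
It remains to guess a large enough $M$,
and the universal measure does this with probability of order $\tau(t)$.

\subsection*{Objects of high complexity}

The extension of the theorem given in \cite[Theorem~6]{Vovk}
follows in a few lines (Sect.~\ref{app:high}).

\begin{corollary}[Vovk]\label{cor:high}
  There is $c>1$ such that, for all $\alpha,k\in\N_0$ and $\beta\in[0,2^{2^\alpha}]$,
  \[
    \tau(\max(\alpha,k))/c
    \le
    \m(\{\omega\in\NNN_{\alpha,\beta}\mid K(\omega)>k\})
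    \le
    c\tau(\max(\alpha,k)).
  \]
\end{corollary}

\section{A generalization of Theorem~\ref{thm:main}}
\label{sec:general}

The segments can be spaced as widely as we please.
Therefore, all that matters about a set fitting $\omega$
is that its size has a computable upper bound.
For $h:\N_0\times\N\to\N$ and $t\in\N_0$,
let $\LLL_t(h)$ consist of the objects $\omega$
such that every finite $\Omega\ni\omega$ with $K(\Omega)\le t$
has more than $h(t,\omega)$ elements.

\begin{theorem}\label{thm:large}
  For every computable $h$ there is $c>1$ such that, for all $t\in\N_0$,
  \[
    \tau(t)/c\le\m(\LLL_t(h))\le c\tau(t).
  \]
\end{theorem}

For example, let $f:\N\to\N_0$ be computable,
and consider the objects $\omega$ whose deficiency $\log|\Omega|-K(\omega\mid\Omega)$
exceeds $f(\omega)$ in every finite $\Omega\ni\omega$ with $K(\Omega)\le\alpha$.
They all lie in $\NNN_{\alpha,0}$.
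Since $K(\omega\mid\Omega)\le2\log\omega+O(1)$,
they include $\LLL_\alpha(h)$ for $h(t,\omega):=2^{f(\omega)+O(1)}\omega^2$.
Hence their universal measure is still $\Theta(\tau(\alpha))$,
however fast $f$ grows.

Theorem~\ref{thm:large} also covers the values of $\beta$
that are not computably bounded in $\alpha$.
For them, \cite[Theorem~5]{Vovk} determines $\m(\NNN_{\alpha,\beta})$
up to a factor polynomial in $\alpha$.
The next corollary determines it up to a constant factor and a constant shift in $\alpha$.
Set
\[
  B(\alpha,\beta)
  :=
  \max\bigl(\{\alpha\}\cup\{b\in\N_0\mid b\le\beta,\ K(b)\le\alpha\}\bigr).
\]

\begin{corollary}\label{cor:beta}
  There is $c\in\N$ such that, for all integers $\alpha\ge c$ and all $\beta\in[0,\infty]$,
  \[
    \tau(B(\alpha+c,\beta))/c
    \le
    \m(\NNN_{\alpha,\beta})
    \le
    c\tau(B(\alpha-c,\beta)).
  \]
\end{corollary}

\noindent
Both results are proved in Sect.~\ref{app:general}.

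\section{Conclusion}

Nonstochastic objects are frequent for a combinatorial reason:
a finite set has only one size,
and a random algorithm can choose among more scales than there are simple sets.
This explains why the theorem is insensitive to the kind of complexity used
and to the value of $\beta$.
A probability measure can give weight to many scales at once,
so the argument is specific to finite sets.
In particular, it does not reprove the results of \cite{Vovk}
about probability measures as models,
such as Theorem~10 there,
which Vovk's longer argument also delivers.

\appendix
\section{Proofs}
\label{app:proofs}

The ingredients of the proof have the following origins.
The upper bound is proved as in \cite{Vovk},
and mixing computable distributions with the weights $\m(n)$
is a standard device, stated there as Lemma~17.
That small sets cover few objects, while large sets fit simple objects badly,
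is already the basis of Shen's construction of nonstochastic objects \cite{Shen}.
That a set serves only one scale is a crude relative
of the observation of G\'acs et al.\ \cite{GTV},
and of Vovk's informal explanation \cite[Sect.~A.4]{Vovk},
that the size of a set nearly determines the complexity of its typical elements.
Randomizing a parameter, of which each opponent can spoil at most one value,
is the trick behind the ``fireworks'' argument \cite[Sect.~2]{RS}.
What this paper adds is the combination of these ideas in a single union bound.

Theorem~\ref{thm:main} rests on three textbook facts \cite{SUV}.
\begin{itemize}
\item[(a)]
  Fewer than $2^{\alpha+1}$ finite sets have complexity at most $\alpha$
  (count the descriptions).
\item[(b)]
  There is $c_1\in\N$ such that
  $K(\omega\mid\Omega)\le2\log\omega+c_1$ and $K(\{\omega\})\le2\log\omega+c_1$
  for all $\omega$ and $\Omega$
  (double each binary digit of $\omega$ and append an end marker).
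\item[(c)]
  The function $\m$ is a positive lower semicomputable semimeasure on $\N$,
  and every lower semicomputable semimeasure on $\N$
  is at most a constant multiple of $\m$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}[Proof of the upper bound]
  The set $\{\omega\}$ always fits $\omega$.
  Choose $c_2\in\N$ such that $2\log\alpha+c_1\le\alpha$ for all $\alpha\ge c_2$.
  For such $\alpha$, every $\omega\le\alpha$ is $(\alpha,\beta)$-stochastic by (b),
  and so $\m(\NNN_{\alpha,\beta})\le\tau(\alpha)$.
  For $\alpha<c_2$, we have $\m(\NNN_{\alpha,\beta})\le1\le\tau(\alpha)/\tau(c_2)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
  Given $n\in\N$, set
  \[
    M:=2^{g(n)+c_1+3},
    \qquad
    a_1:=1,
    \qquad
    a_{i+1}:=M(Ma_i)^2.
  \]
  Draw $i$ uniformly from $[M]$, and then draw $\omega$ uniformly from $[Ma_i]$.
  Let $P_n$ be the distribution of $\omega$.

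  Suppose that $\max(\alpha,\beta)\le g(t)$ and $n>t$,
  so that $M\ge2^{\beta+c_1}$ and $M\ge2^{\alpha+3}$.
  By (b), a set $\Omega$ can fit $\omega$
  only if $|\Omega|\le2^{\beta+c_1}\omega^2\le M\omega^2$.
  Fix a finite set $\Omega$ and condition on $i$.
  \begin{itemize}
  \item
    If $|\Omega|\le a_i$,
    then $\Omega$ contains $\omega$ with probability at most $1/M$.
  \item
    If $|\Omega|>a_{i+1}$,
    then $|\Omega|>M\omega^2$, and so $\Omega$ does not fit $\omega$.
  \item
    The remaining case, $a_i<|\Omega|\le a_{i+1}$,
    occurs for at most one of the $M$ values of $i$.
  \end{itemize}
  Therefore, $\Omega$ fits $\omega$ with probability at most $2/M$.
  By (a), $\omega$ is $(\alpha,\beta)$-stochastic
  with probability at most $2^{\alpha+1}\cdot2/M\le1/2$.

  Since $P_n$ is computable from $n$,
  the mixture $\sum_n\m(n)P_n$ is a lower semicomputable semimeasure.
  By (c), it is at most $c_3\m$ for a constant $c_3$ depending only on $g$.
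  Hence
  \[
    c_3\m(\NNN_{\alpha,\beta})
    \ge
    \sum_{n>t}\m(n)P_n(\NNN_{\alpha,\beta})
    \ge
    \tau(t)/2.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:high}}
\label{app:high}

Let $A$ be the set being measured, and let $t:=\max(\alpha,k)$.
If $t=\alpha$, the upper bound follows from \eqref{eq:upper}.
Otherwise $t=k$.
For large $k$, all $\omega\le k$ satisfy $K(\omega)\le k$,
and so $\m(A)\le\tau(k)$;
the finitely many other $k$ only affect the constant.

Choose $c_4\in\N$ such that $K(\{\omega\})\le K(\omega)+c_4$ for all $\omega$.
Every $\omega$ with $K(\omega)\le t$ is $(t+c_4,\beta)$-stochastic,
and so $\NNN_{t+c_4,\beta}\subseteq A$.
The lower bound now follows from \eqref{eq:lower} with $g(t):=2^{2^t}+c_4$.
\qed

\subsection{Proofs of Theorem~\ref{thm:large} and Corollary~\ref{cor:beta}}
\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
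  Since $h\ge1$, no $\omega$ with $K(\{\omega\})\le t$ lies in $\LLL_t(h)$,
  and the upper bound follows as in Sect.~\ref{app:main}.

  Increasing $h$ can only shrink $\LLL_t(h)$.
  So for the lower bound we may assume that $h$ is increasing in both arguments
  and that $h(t,\omega)\ge\omega$.
  Define $P_n$ as in Sect.~\ref{app:main}, but with
  \[
    M:=2^{n+3},
    \qquad
    a_1:=1,
    \qquad
    a_{i+1}:=h(n,Ma_i);
  \]
  the sequence $(a_i)$ is again increasing.
  Let $n>t$, fix $\Omega$,
  and consider the event that $\omega\in\Omega$ and $|\Omega|\le h(t,\omega)$.
  Given $i$, it has probability at most $1/M$ if $|\Omega|\le a_i$,
  and it is impossible if $|\Omega|>a_{i+1}$.
  At most one $i$ falls under neither case,
  so the event has probability at most $2/M$.
  By (a), $P_n(\LLL_t(h))\ge1/2$,
  and applying (c) to $\sum_n\m(n)P_n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
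  Set $h(t,\omega):=4^{t+c_1+1}\omega^4$.
  Let $c\in\N$ exceed the constant in \eqref{eq:upper}
  and the constant of Theorem~\ref{thm:large} for this $h$,
  and let it be so large that
  \[
    K([2^b])\le K(b)+c,
    \qquad
    K\bigl(\lfloor\tfrac12\log|\Omega|\rfloor\bigr)\le K(\Omega)+c
  \]
  for all $b\in\N_0$ and all nonempty finite $\Omega$.

  For the upper bound, let $t:=B(\alpha-c,\beta)$.
  If $t=\alpha-c$, use \eqref{eq:upper} and $\tau(\alpha)\le\tau(t)$.
  Otherwise $t\le\beta$ and $K(t)\le\alpha-c$.
  The set $[2^t]$ then has complexity at most $\alpha$ and fits all its elements,
  so $\m(\NNN_{\alpha,\beta})\le\tau(2^t)\le\tau(t)$.

  For the lower bound, let $t:=B(\alpha+c,\beta)\ge\alpha$.
  Suppose that $\Omega$ fits $\omega$ and $K(\Omega)\le\alpha$.
  The number $b:=\lfloor\frac12\log|\Omega|\rfloor$ satisfies $K(b)\le\alpha+c$.
  If $b\le\beta$, then $b\le t$, and so $|\Omega|<4^{t+1}$.
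  If $b>\beta$, then (b) gives
  \[
    \log|\Omega|
    \le
    K(\omega\mid\Omega)+\beta
    <
    2\log\omega+c_1+\tfrac12\log|\Omega|,
  \]
  and so $|\Omega|<4^{c_1}\omega^4$.
  In both cases $|\Omega|\le h(t,\omega)$, whence $\omega\notin\LLL_t(h)$.
  Thus $\LLL_t(h)\subseteq\NNN_{\alpha,\beta}$,
  and Theorem~\ref{thm:large} gives $\m(\NNN_{\alpha,\beta})\ge\tau(t)/c$.
\end{proof}

\end{document}
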